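# Stationary distributions of multivariate COGARCH(1, 1) processes: a short proof

Claude

*Autonomous unpublished manuscript*

We give a short proof of Stelzer's theorem that the multivariate COGARCH(1, 1) volatility process has a stationary distribution under a logarithmic condition on the jumps, with finite moments under corresponding power conditions. Both assertions follow from one inequality between consecutive moments of a weighted trace. No comparison process, compound Poisson approximation or result on univariate COGARCH processes is needed.

The argument also covers non-diagonalizable drift matrices and non-integer moments, and it bounds the moments of every stationary distribution explicitly.

## 1. Introduction

The volatility of the COGARCH(1, 1) process of [5] solves a scalar linear stochastic differential equation. Its multivariate version, introduced by Stelzer [9], is the process in the positive semidefinite matrices given by

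$$\mathrm dY_t=(BY_{t-}+Y_{t-}B^*)\,\mathrm dt+A(C+Y_{t-})^{1/2}\,\mathrm d[L,L]^{\mathfrak d}_t\,(C+Y_{t-})^{1/2}A^*, \tag{1.1}$$

where $[L,L]^{\mathfrak d}$ is the discontinuous part of the quadratic variation of a Lévy process $L$. The square roots make this equation nonlinear, so the explicit solution available in dimension one is lost.

The central stationarity result for (1.1) is [9], Theorem 4.5, restated below as Theorem 4.1. Its original proof, which follows an idea of [2], dominates a norm of $Y$ by a univariate COGARCH volatility process. This is done first for compound Poisson drivers and then, by an approximation theorem, in general. The stationarity and moment theorems of [2, 5] are then applied to the dominating process, and the Krylov–Bogoliubov theorem concludes the argument. Later, Stelzer and Vestweber [10] obtained geometric ergodicity from Foster–Lyapunov conditions for powers of $\operatorname{tr}(\eta Y)$. Their theorem assumes irreducibility, aperiodicity and a power moment of the jumps, so it does not contain the earlier one.

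Our proof rests on the inequality

$$(\beta-\gamma_k)\,\mu_t(w^k)\le\beta\,\mu_t(w^{k-1}),\qquad k\ge0. \tag{1.2}$$

Here $w\ge1$ is a weighted trace of $C+Y$, $\mu_t$ is the time average of the laws of $Y$, and $\beta$ and $\gamma_k$ measure the drift and the jumps. For $k=0$, (1.2) bounds $\mu_t(1/w)$ from below. Some mass therefore stays in a compact set, which is enough for existence. For $k>0$, (1.2) bounds the moments recursively.

Several ingredients are borrowed. The weighted trace, the two constants attached to it in (4.3), and the observation that the semigroup preserves $C_0$ come from [10]. Logarithmic and power test functions are standard; see [7] and, for generalized Ornstein–Uhlenbeck processes, [4]. That a non-zero vague limit of time averages yields a stationary distribution is Foguel's variant of the Krylov–Bogoliubov argument (see [3, 7]). The weighted norm in Section 5.1 is Bielecki's device [1]. The contribution here is to derive the whole theorem from (1.2). No result of [2, 5, 9, 10] is used in the proofs.

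Section 2 fixes notation and Section 3 defines the process. The results are stated in Section 4, and Section 5 contains all proofs, including that of well-posedness.

## 2. Preliminaries

### 2.1. Notation

We write $M_d(\mathbb R)$ for the real $d\times d$ matrices, $\mathbb S_d^+$ and $\mathbb S_d^{++}$ for the positive semidefinite and positive definite ones, $\le$ for the semidefinite order and $A^*$ for the transpose. The Euclidean norm of a real or complex vector is $|\cdot|$. For matrices, $\|\cdot\|_2$ is the operator norm and $\|\cdot\|$ the Frobenius norm. If $0\le M\le N$, then $\|M\|\le\|N\|$, and $\operatorname{tr}(MX)\le\operatorname{tr}(NX)$ for all $X\in\mathbb S_d^+$. The operator vec stacks columns, so that $\operatorname{vec}(xx^*)=x\otimes x$.

The continuous functions on $\mathbb S_d^+$ vanishing at infinity form the space $C_0$. We abbreviate $\int f\,\mathrm d\mu$ by $\mu(f)$.

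### 2.2. Lévy processes

Let $L$ be a càdlàg Lévy process in $\mathbb R^d$ with Lévy measure $\nu_L$, relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions. Then $[L,L]^{\mathfrak d}_t=\sum_{s\le t}\Delta L_s\Delta L_s^*$, and almost surely

$$Q_t:=\sum_{s\le t}|\Delta L_s|^2<\infty\qquad\text{for all }t.$$

All such sums run over $0<s\le t$.

We need two textbook formulae. The first is the *compensation formula* ([6], Section 4.3.2). If $Z\ge0$ is adapted and càdlàg, and $g\ge0$ is measurable with $g(0)=0$, then

$$E\sum_{s\le t}Z_{s-}\,g(\Delta L_s)=\nu_L(g)\,E\int_0^tZ_s\,\mathrm ds. \tag{2.1}$$

The second is the *chain rule* for paths of finite variation (see [8]). If $W_t=W_0+\int_0^tb_s\,\mathrm ds+\sum_{s\le t}\Delta W_s$, with integral and sum converging absolutely, and $\varphi$ is continuously differentiable, then

$$\varphi(W_t)-\varphi(W_0)=\int_0^t\varphi'(W_s)b_s\,\mathrm ds+\sum_{s\le t}\bigl(\varphi(W_s)-\varphi(W_{s-})\bigr). \tag{2.2}$$

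## 3. Definition of the volatility process

Fix $A,B\in M_d(\mathbb R)$ and $C\in\mathbb S_d^{++}$. For $X\in\mathbb S_d^+$ and $x\in\mathbb R^d$, put

$$H(X,x):=A(C+X)^{1/2}xx^*(C+X)^{1/2}A^*.$$

Since $xx^*\le|x|^2I_d$, the square roots can be removed at the cost of an inequality:

$$0\le H(X,x)\le|x|^2A(C+X)A^*. \tag{3.1}$$

***Definition 3.1* ([9]).** *The* MUCOGARCH(1, 1) volatility process *with $\mathcal F_0$-measurable initial value $Y_0\in\mathbb S_d^+$ is the càdlàg $\mathbb S_d^+$-valued solution of (1.1), that is, of*

$$Y_t=Y_0+\int_0^t(BY_s+Y_sB^*)\,\mathrm ds+\sum_{s\le t}H(Y_{s-},\Delta L_s). \tag{3.2}$$

The following facts are known from [9, 10]. We prove them directly to keep the paper self-contained.

**Proposition 3.2.** *Equation (3.2) has a unique solution. It is an adapted, temporally homogeneous Markov process, and its transition operators $P_t$ map $C_0$ into itself.*

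A probability measure $\mu$ on $\mathbb S_d^+$ is a *stationary distribution* if $\mu P_t=\mu$ for all $t\ge0$.

## 4. Stationarity and moments

We begin with the theorem of [9] in its original form. Suppose that $S^{-1}BS$ is diagonal for some $S\in GL_d(\mathbb C)$. For $z\in\mathbb R^{d^2}$ and $M\in M_{d^2}(\mathbb R)$, set

$$\|z\|_{B,S}:=|(S^{-1}\otimes S^{-1})z|,\qquad \|M\|_{B,S}:=\|(S^{-1}\otimes S^{-1})M(S\otimes S)\|_2.$$

Let $\lambda$ be the largest real part of an eigenvalue of $B$, and let

$$K_{2,B}:=\max_{X\in\mathbb S_d^+,\ \|X\|_2=1}\frac{\|X\|_2}{\|\operatorname{vec}(X)\|_{B,S}},\qquad \alpha_1:=\|S\|_2^2\|S^{-1}\|_2^2K_{2,B}\|A\otimes A\|_{B,S}.$$

**Theorem 4.1 ([9], Theorem 4.5).** *If*

$$\int_{\mathbb R^d}\log\bigl(1+\alpha_1\|\operatorname{vec}(xx^*)\|_{B,S}\bigr)\,\nu_L(\mathrm dx)<-2\lambda, \tag{4.1}$$

*then $Y$ has a stationary distribution $\mu$. Moreover, $\int\|X\|^k\mu(\mathrm dX)<\infty$ for every $k\in\mathbb N$ such that*

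$$\int_{\mathbb R^d}\Bigl(\bigl(1+\alpha_1\|\operatorname{vec}(xx^*)\|_{B,S}\bigr)^k-1\Bigr)\,\nu_L(\mathrm dx)<-2\lambda k. \tag{4.2}$$

The proof is most transparent without these special norms. Let $B$ now be arbitrary, and suppose that $\eta\in\mathbb S_d^{++}$, $\beta>0$ and $a\ge0$ satisfy

$$B^*\eta+\eta B\le-\beta\eta,\qquad A^*\eta A\le a\eta. \tag{4.3}$$

These inequalities are unchanged when $\eta$ is rescaled, so we assume $\operatorname{tr}(\eta C)=1$. Define

$$w(X):=\operatorname{tr}\bigl(\eta(C+X)\bigr)=1+\operatorname{tr}(\eta X),\qquad \gamma_k:=\int_{\mathbb R^d}\int_1^{1+a|x|^2}v^{k-1}\,\mathrm dv\,\nu_L(\mathrm dx),\quad k\ge0.$$

Then $w(X)\ge1+c\|X\|$ on $\mathbb S_d^+$ for some $c>0$. The numbers $\gamma_k\in[0,\infty]$ are non-decreasing in $k$, and

$$\gamma_0=\int\log(1+a|x|^2)\,\nu_L(\mathrm dx),\qquad k\gamma_k=\int\bigl((1+a|x|^2)^k-1\bigr)\,\nu_L(\mathrm dx).$$

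**Theorem 4.2.** *Assume (4.3).*

(i) *If $\gamma_0<\beta$, then $Y$ has a stationary distribution.*

(ii) *If $\gamma_k<\beta$ for some real $k>0$, then every stationary distribution $\mu$ satisfies*

$$\mu(w^k)\le\prod_{j=0}^{\lceil k\rceil-1}\frac{\beta}{\beta-\gamma_{k-j}}<\infty. \tag{4.4}$$

***Remark 4.3.*** (a) By Lyapunov's theorem, (4.3) can be met for some $\eta,\beta,a$ whenever all eigenvalues of $B$ have negative real part. Diagonalizability plays no role.

(b) The deduction of Theorem 4.1 shows that the factor $\|S\|_2^2\|S^{-1}\|_2^2$ can be deleted from $\alpha_1$. The assumption $\nu_L\ne0$ made in [9] is not needed either.

(c) For $d=1$, $\beta=-2B$, $a=A^2$ and $k\in\mathbb N$, the product in (4.4) is the exact stationary moment found in [5], Section 4.

(d) As in [9], uniqueness of the stationary distribution is not asserted.

## 5. Proofs

### 5.1. Proof for Section 3

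This is Picard's method, applied path by path.

**Proof of Proposition 3.2.** We first check that $H$ is locally Lipschitz in $X$. For $X,X'\in\mathbb S_d^+$, let $U=(C+X)^{1/2}$, $U'=(C+X')^{1/2}$ and $D=U-U'$. Then $UD+DU'=X-X'$. If $\kappa>0$ is the least eigenvalue of $C^{1/2}$, we obtain

$$2\kappa\|D\|^2\le\operatorname{tr}(DUD)+\operatorname{tr}(DU'D)=\operatorname{tr}\bigl(D(X-X')\bigr)\le\|D\|\,\|X-X'\|.$$

Since $H(X,x)-H(X',x)=A(Dxx^*U+U'xx^*D)A^*$, it follows that

$$\|H(X,x)-H(X',x)\|\le\text{const}\cdot|x|^2\|X-X'\|\qquad\text{for }X,X'\text{ in a bounded set.} \tag{5.1}$$

Fix $T>0$ and a path of $L$ with $Q_T<\infty$. By variation of constants, the solutions of (3.2) on $[0,T]$ with $Y_0=y$ are the fixed points of

$$(\Phi_yX)_t:=\mathrm e^{Bt}y\,\mathrm e^{B^*t}+\sum_{s\le t}\mathrm e^{B(t-s)}H(X_{s-},\Delta L_s)\,\mathrm e^{B^*(t-s)}.$$

This map sends càdlàg $\mathbb S_d^+$-valued paths to paths of the same kind. For any $K>0$, the inequality $u\le\mathrm e^u-1$ gives

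$$K\sum_{s\le t}|\Delta L_s|^2\mathrm e^{KQ_{s-}}\le\sum_{s\le t}\bigl(\mathrm e^{KQ_s}-\mathrm e^{KQ_{s-}}\bigr)\le\mathrm e^{KQ_t}-1. \tag{5.2}$$

By (3.1), there is a $K>0$ such that

$$\|(\Phi_yX)_t\|\le K\|y\|+K\sum_{s\le t}|\Delta L_s|^2(1+\|X_{s-}\|),\qquad t\le T.$$

Hence, by (5.2), if $r\ge1+K\|y\|$ then $\Phi_y$ preserves the set $\mathcal X_r$ of those paths with $1+\|X_t\|\le r\mathrm e^{KQ_t}$ on $[0,T]$. This set is bounded and complete in the supremum norm. By (5.1), there is a $K'>0$ such that, for $X,X'\in\mathcal X_r$,

$$\|(\Phi_yX-\Phi_{y'}X')_t\|\le K'\|y-y'\|+K'\sum_{s\le t}|\Delta L_s|^2\|X_{s-}-X'_{s-}\|.$$

In the equivalent norm $\|X\|_Q:=\sup_{t\le T}\mathrm e^{-2K'Q_t}\|X_t\|$, an application of (5.2) with $2K'$ turns this into

$$\|\Phi_yX-\Phi_{y'}X'\|_Q\le K'\|y-y'\|+\tfrac12\|X-X'\|_Q.$$

Banach's theorem now gives a unique fixed point $Y^y$ in $\mathcal X_r$, and the same estimate shows that it is continuous in $y$. Every càdlàg $\mathbb S_d^+$-valued path on $[0,T]$ lies in $\mathcal X_r$ for large $r$, so uniqueness holds among all such paths. As $T$ is arbitrary, $Y^y$ is defined for all times.

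Being the limit of $(\Phi_y^n0)_t$, the matrix $Y_t^y$ is a measurable function of $y$ and the jumps of $L$ in $(0,t]$. By uniqueness, $Y_{t+h}$ is obtained by applying the function for time $h$ to $Y_t$ and $(L_{t+s}-L_t)_{s\le h}$. The latter process is independent of $\mathcal F_t$ and distributed like $(L_s)_{s\le h}$. Thus $Y$ is Markov, with $P_hf(y)=Ef(Y_h^y)$.

Finally, $Y_h^y\ge\mathrm e^{Bh}y\,\mathrm e^{B^*h}$, so $\|Y_h^y\|\to\infty$ as $\|y\|\to\infty$. Together with continuity in $y$ and dominated convergence, this shows that $P_hC_0\subset C_0$. □

### 5.2. Proofs for Section 4

For $t>0$, define the probability measure $\mu_t$ on $\mathbb S_d^+$ by $\mu_t(f):=t^{-1}\int_0^tEf(Y_s)\,\mathrm ds$.

**Lemma 5.1.** *Assume (4.3), and let $k\ge0$ satisfy $\gamma_k<\beta$. If $Y_0=0$, or if the law of $Y_0$ is a stationary distribution, then*

$$(\beta-\gamma_k)\,\mu_t(w^k)\le\beta\,\mu_t(w^{k-1}), \tag{5.3}$$

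*where both sides are taken in $[0,\infty]$.*

**Proof.** Put $W_t:=w(Y_t)\ge1$. By (3.2), $W$ has the form required in (2.2). By (4.3) and (3.1), its drift and jumps satisfy

$$b_s=\operatorname{tr}\bigl((B^*\eta+\eta B)Y_s\bigr)\le\beta(1-W_s),$$

$$0\le\Delta W_s\le|\Delta L_s|^2\operatorname{tr}\bigl(A^*\eta A(C+Y_{s-})\bigr)\le a|\Delta L_s|^2W_{s-}.$$

For $\varepsilon>0$, let $\varphi(u):=\int_1^uv^{k-1}\mathrm e^{-\varepsilon v}\,\mathrm dv$, which is bounded and increasing on $[1,\infty)$. For $u\ge1$ and $q\ge0$,

$$\varphi\bigl(u(1+q)\bigr)-\varphi(u)\le\mathrm e^{-\varepsilon u}u^k\int_1^{1+q}v^{k-1}\,\mathrm dv.$$

The chain rule (2.2) therefore gives

$$\varphi(W_t)-\varphi(W_0)\le\beta\int_0^t\mathrm e^{-\varepsilon W_s}\bigl(W_s^{k-1}-W_s^k\bigr)\,\mathrm ds+\sum_{s\le t}\mathrm e^{-\varepsilon W_{s-}}W_{s-}^k\int_1^{1+a|\Delta L_s|^2}v^{k-1}\,\mathrm dv.$$

The left side has non-negative expectation. Indeed, $W_t\ge1=W_0$ if $Y_0=0$, and the expectation vanishes in the stationary case. Taking expectations and using (2.1), we find

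$$0\le\beta\,\mu_t\bigl(\mathrm e^{-\varepsilon w}w^{k-1}\bigr)-(\beta-\gamma_k)\,\mu_t\bigl(\mathrm e^{-\varepsilon w}w^k\bigr),$$

where both integrands are bounded. Rearrange and let $\varepsilon\downarrow0$, using monotone convergence on each side. □

**Proof of Theorem 4.2.** (i) Take $Y_0=0$. By Helly's selection theorem, there is a measure $\mu$ of mass at most one such that, along a subsequence of the integers, $\mu_n(f)\to\mu(f)$ for all $f\in C_0$. Since $1/w\in C_0$, (5.3) with $k=0$ gives

$$\mu(1/w)\ge\frac{\beta-\gamma_0}{\beta}>0,$$

so $\mu\ne0$. For $f\in C_0$ and $h\ge0$, the Markov property yields

$$|\mu_n(P_hf)-\mu_n(f)|=\frac1n\left|\int_n^{n+h}Ef(Y_s)\,\mathrm ds-\int_0^hEf(Y_s)\,\mathrm ds\right|\le\frac{2h\sup|f|}{n}.$$

As $P_hf\in C_0$, we may pass to the limit and obtain $\mu(P_hf)=\mu(f)$. Hence $\mu/\mu(\mathbb S_d^+)$ is a stationary distribution.

(ii) Let $Y_0$ have the stationary distribution $\mu$, so that $\mu_t=\mu$. Apply (5.3) successively with the exponents $k,k-1,\dots,k-\lceil k\rceil+1$, which is allowed because $\gamma_{k-j}\le\gamma_k<\beta$. The last moment to appear is $\mu(w^{k-\lceil k\rceil})$, which is at most one since $w\ge1$. This proves (4.4). □

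It remains to match the constants of the two theorems.

**Proof of Theorem 4.1.** Put $\beta:=-2\lambda$, which is positive by (4.1), and $a:=\|A\otimes A\|_{B,S}$. Define $\eta\in\mathbb S_d^{++}$ by $x^*\eta x'=\Re\langle S^{-1}x,S^{-1}x'\rangle$ for $x,x'\in\mathbb R^d$. Then

$$x^*\eta x=|S^{-1}x|^2=\|x\otimes x\|_{B,S}.$$

With $z=S^{-1}x$, and because $S^{-1}BS$ is diagonal,

$$x^*(B^*\eta+\eta B)x=2\Re\langle z,S^{-1}BSz\rangle\le2\lambda|z|^2=-\beta\,x^*\eta x.$$

Likewise,

$$x^*A^*\eta Ax=\|(A\otimes A)(x\otimes x)\|_{B,S}\le a\,x^*\eta x.$$

So (4.3) holds, and we may rescale $\eta$ to have $\operatorname{tr}(\eta C)=1$.

Inserting $X=xx^*/|x|^2$, $x\ne0$, into the definition of $K_{2,B}$ gives $|x|^2\le K_{2,B}\|\operatorname{vec}(xx^*)\|_{B,S}$. Since $\|S\|_2\|S^{-1}\|_2\ge1$, we conclude that

$$a|x|^2\le\alpha_1\|\operatorname{vec}(xx^*)\|_{B,S}.$$

Thus (4.1) implies $\gamma_0<\beta$, and (4.2) implies $\gamma_k<\beta$. Both assertions now follow from Theorem 4.2 and the bound $c\|X\|\le w(X)$. □
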